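\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\L{\mathcal L}
\def\UU{\mathcal U}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title[A short proof of neostability transfers]{A short proof of the neostability transfers in derivation-like theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
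Le\'on S\'anchez and Mohamed introduced derivation-like theories and used criteria of Kim--Pillay type to pass stability and simplicity from a base theory $T_0$ to a model companion $T_+$. We give a shorter proof, which compares dividing in the two theories directly. The same argument transfers NSOP$_1$. When $T_0\not\subseteq T_+$ the original statement is false as printed. We give a counterexample, and prove the theorem with a corrected hypothesis that holds in all of the original applications.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Chatzidakis and Pillay \cite{CP98} showed that a stable theory with a generic automorphism is simple, and Blossier and Martin-Pizarro \cite{BM19} gave an abstract criterion for results of this kind. Le\'on S\'anchez and Mohamed \cite{LSM25} developed a counterpart for derivations. Roughly, they call a theory $T$ \emph{derivation-like} with respect to a theory $T_0$ and a relation $\ind^0$ if $\ind^0$-independent models of $T^\forall$ can be amalgamated, and the new structure on the algebraic closure of their union is unique (Definition~\ref{like}).

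\smallskip

Suppose that $T$ has a model companion $T_+$. We work throughout under the standing assumptions recalled in Assumption~\ref{standing}. In particular, the languages of $T_0$ and $T$ are $\L_0\subseteq\L$, and the monster model $\UU_+$ of $T_+$ lies inside the monster model $\UU_0$ of $T_0$. Put
\[
A\ind^+_C B\iff \acl_+(AC)\ind^0_{\acl_+(C)}\acl_+(BC),
\]
and consider the following condition.
\begin{itemize}
\item[$(\ast)$] Every isomorphism $D\to D'$ between small $\L$-substructures of $\UU_+$ that is elementary in $\UU_0$ extends to a bijection $\acl_0(D)\cap\UU_+\to\acl_0(D')\cap\UU_+$ that is elementary in $\UU_0$.
\end{itemize}
This is automatic if $T_0\subseteq T_+$, since then $\acl_0(D),\acl_0(D')\subseteq\UU_+$. It also holds if $T_+$ has quantifier elimination. In \S\ref{main} we prove the main theorem of \cite{LSM25} in the following form.

\begin{theorem}\label{thm-main}
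Let $\ind^0$ be nonforking independence in $T_0$, let $T$ be derivation-like with respect to $(T_0,\ind^0)$, and assume $(\ast)$.
\begin{enumerate}
\item If $T_0$ is stable, then so is $T_+$, and its nonforking independence is $\ind^+$.
\item If $T_0$ is simple, then so is $T_+$, and its nonforking independence is $\ind^+$.
\end{enumerate}
\end{theorem}

In place of $(\ast)$, \cite[Theorem 1.1]{LSM25} assumes that $\dcl_0(M)\models T_0$ for all $M\models T_+$. \emph{With that hypothesis both parts are false}: in Example~\ref{counter} it holds, $T_0$ is stable, and $T_+$ is not simple. The error is in the proof of \cite[Lemma 3.6]{LSM25}, where a map is extended to relative algebraic closures, as in $(\ast)$, without justification. Quantifier elimination for $T_+$ is deduced from this and used thereafter. Thus Theorem~\ref{thm-main} makes explicit a hypothesis that the original proof uses, and drops the one on $\dcl_0$. It also removes the restriction $T_0\subseteq T$ under which part (2) is proved in \cite[Corollary 3.16]{LSM25}.

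\smallskip

We also recover the other two transfer theorems, \cite[Theorems 1.2 and 1.3]{LSM25}. Neither needs $(\ast)$ as an extra hypothesis.

\begin{theorem}\label{thm-nsop}
Let $T_0\subseteq T_+$, and let $T_0$ be NSOP$_1$ with Kim-independence $\ind^K$. Let $T$ be derivation-like with respect to $(T_0,\ind^0)$, where $\ind^0$ is an independence relation such that $\ind^K_M$ implies $\ind^0_M$ for all $M\models T_+$. Then $T_+$ is NSOP$_1$, and $A$ and $B$ are Kim-independent over $M$ in $T_+$ if and only if $\acl_+(MA)\ind^K_M\acl_+(MB)$.
\end{theorem}

\begin{theorem}\label{thm-rosy}
Let $T$ be derivation-like with respect to $(T_0,\ind^0)$. If $\ind^0$ is a strict independence relation, then so is $\ind^+$. In that case $T_+$ is rosy, provided it eliminates imaginaries.
\end{theorem}

The proof in \cite{LSM25} describes $\acl_+$, checks the axioms of an independence relation for $\ind^+$, and transfers stationarity and the independence theorem, the latter by amalgamating three suitably placed models. It then applies the Kim--Pillay theorem \cite{KP97} and its stable analogue. Our proof of Theorem~\ref{thm-main} needs no description of $\acl_+$, no base monotonicity for $\ind^+$, no independence theorem or stationarity in either theory, and no Kim--Pillay theorem. It rests on one observation (Corollary~\ref{key}): an \emph{independent} witness to nondividing in $\UU_0$ can be moved into $\UU_+$ by a single amalgamation, and is then a witness to nondividing in $T_+$. Simplicity follows from its definition, and stability by counting types.

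\smallskip

Several ingredients come from earlier work. Lemma~\ref{lift} is the amalgamation argument that appears in \cite[Lemmas 3.6 and 3.8, Theorem 3.12]{LSM25}, stated so that it is needed only once. Lemma~\ref{unique} is extracted from the proof of \cite[Theorem 3.15]{LSM25}. Lemma~\ref{local} is \cite[Theorem 3.12(4)]{LSM25}, where the argument is attributed to \cite{BM19}. Testing dividing directly in an expansion is the method used for lovely pairs in \cite{BPV03} (see also \cite[\S7]{For10}), and our use of Kim's lemma follows \cite{KP97}. The proof of Theorem~\ref{thm-rosy} is essentially the original one, shortened by these lemmas.

\medskip

\noindent{\bf Conventions.} Theories are deductively closed, and assertions about $T_+$ refer to each of its completions. Substructures may be empty. Sets are enumerated when we speak of their types, and tuples may be infinite. Results of \cite{LSM25} and \cite{KR20} are numbered as in the arXiv versions.

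\section{Preliminaries}

In this section we work in a monster model of an arbitrary complete theory, and all sets are small.

\begin{definition}[\cite{Ad09}]
An \emph{independence relation} is an automorphism invariant ternary relation $\ind$ with the following properties.
\begin{itemize}
\item \emph{Symmetry and normality:} $A\ind_C B$ implies $B\ind_C A$ and $A\ind_C BC$.
\item \emph{Monotonicity and base monotonicity:} $A\ind_C BD$ implies $A\ind_C B$ and $A\ind_{CD}B$.
\item \emph{Transitivity:} if $C\subseteq B\subseteq D$, $A\ind_C B$ and $A\ind_B D$, then $A\ind_C D$.
\item \emph{Full existence:} given $A,B,C$, some $A'\equiv_C A$ satisfies $A'\ind_C B$.
\item \emph{Finite character:} $A\ind_C B$ holds if it holds for all finite subsets of $A$.
\item \emph{Local character:} $A\ind_C B$ for some $C\subseteq B$ whose size is bounded in terms of $A$ alone.
\end{itemize}
It is \emph{strict} if $a\ind_C a$ implies $a\in\acl(C)$.
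\end{definition}

Full existence gives $A\ind_C C$. Together with transitivity it gives \emph{extension}: if $C\subseteq B\subseteq D$ and $A\ind_C B$, then we can arrange $A\ind_C D$ by moving either $A$ or $D$ over $B$. In particular $A\ind_C\acl(B)$. Moreover, there is an infinite cardinal $\kappa_0$ such that $|C|\leq|A|+\kappa_0$ suffices in local character. For finite $A$ this follows from invariance, and for general $A$ from base monotonicity and finite character.

\smallskip

For $C\subseteq B$, the type $\tp(A/B)$ \emph{does not divide} over $C$ if, for every $C$-indiscernible sequence $(B_i)_{i<\omega}$ in $\tp(B/C)$, there is $A'$ such that
\begin{equation}\label{witness}
A'B_i\equiv_C AB\quad\text{for all } i<\omega.
\end{equation}
A theory is \emph{simple} if, for some cardinal $\kappa$, every complete type in finitely many variables does not divide over some subset of its domain of size at most $\kappa$. Recall that $C$-indiscernible sequences are $\acl(C)$-indiscernible. Recall also that, by the Erd\H{o}s--Rado theorem, any sufficiently long sequence yields a $C$-indiscernible one whose finite subsequences have the same types over $C$ as finite subsequences of the original \cite[\S7.2]{TZ12}.

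\begin{fact}[{\cite{Kim98,KP97}; see \cite[Chapter 2]{Wag00}}]\label{simple}
In a simple theory the following hold.
\begin{enumerate}
\item[(i)] Nonforking independence $\ind$ agrees with nondividing and is a strict independence relation. Moreover, $A\ind_C B$ if and only if $\acl(AC)\ind_{\acl(C)}\acl(BC)$.
\end{enumerate}
Let $C\subseteq B$, and let $(B_i)_{i<\omega}$ be a $C$-indiscernible sequence in $\tp(B/C)$.
\begin{enumerate}
\item[(ii)] (Chain condition.) If $A\ind_C B$, then some $A'$ satisfies \eqref{witness} and $A'\ind_C\bigcup_i B_i$.
\item[(iii)] (Kim's lemma.) If $B_i\ind_C B_{<i}$ for all $i$ and some $A'$ satisfies \eqref{witness}, then $A\ind_C B$.
\end{enumerate}
\end{fact}

The next fact is used only for Theorem~\ref{thm-nsop}. A \emph{coheir sequence} over a model $M$ is a Morley sequence over $M$ of a global type finitely satisfiable in $M$.

\begin{fact}[{\cite[Theorem 3.16, \S3.3, Corollary 5.17]{KR20}}]\label{kim}\
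\begin{enumerate}
\item[(i)] A theory is NSOP$_1$ if and only if, for every model $M$ and formula $\varphi(x,b)$, the consistency of $\{\varphi(x,b_i):i<\omega\}$ does not depend on the choice of a coheir sequence $(b_i)$ in $\tp(b/M)$.
\item[(ii)] In an NSOP$_1$ theory, let $M\subseteq B$ and let $(B_i)$ be a coheir sequence in $\tp(B/M)$. Then $A\ind^K_M B$ if and only if some $A'$ satisfies \eqref{witness} with $C=M$. If so, we can also require $A'\ind^K_M\bigcup_i B_i$.
\item[(iii)] In an NSOP$_1$ theory, $A\ind^K_M B$ if and only if $\acl(MA)\ind^K_M\acl(MB)$.
\end{enumerate}
\end{fact}

\section{Main results}\label{main}

Let $\L_0\subseteq\L$ be languages, possibly many-sorted. Let $T_0$ be a complete, model complete $\L_0$-theory with monster model $\UU_0$ and an independence relation $\ind^0$. Let $T\supseteq T_0^\forall$ be an $\L$-theory. We write $\leq_\L$ for the substructure relation and $\langle X\rangle_\L$ for the substructure generated by $X$.

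\begin{definition}[{\cite[Definition 3.1]{LSM25}}]\label{like}
The theory $T$ is \emph{derivation-like} with respect to $(T_0,\ind^0)$ if the following holds. Let $A,B\leq_{\L_0}\UU_0$ be models of $T^\forall$ with a common $\L$-substructure $C$, such that $\acl_0(C)\cap A=\acl_0(C)\cap B=C$ and $A\ind^0_C B$. Then:
\begin{enumerate}
\item[(i)] some $M\models T$ satisfies $A,B\leq_\L M\leq_{\L_0}\UU_0$;
\item[(ii)] if $M$ is any such model and $\langle AB\rangle_{\L_0}\leq_{\L_0}D\leq_{\L_0}\acl_0(AB)\cap M$, then $D\leq_\L M$, and no other expansion of the $\L_0$-structure $D$ to a model of $T^\forall$ has $A$ and $B$ as $\L$-substructures.
\end{enumerate}
\end{definition}

\begin{assumption}\label{standing}\
\begin{enumerate}
\item[(i)] $T$ is derivation-like with respect to $(T_0,\ind^0)$.
\item[(ii)] $T$ has a model companion $T_+\supseteq T$. We take a monster model $\UU_+\models T_+$ that is a small $\L_0$-substructure of $\UU_0$.
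\item[(iii)] Either $T_0\subseteq T$ or $T_0$ has quantifier elimination.
\end{enumerate}
\end{assumption}

Item (iii) is printed in \cite[Assumption 3.4]{LSM25} with $T_+$ in place of $T$, but it is used there in the form above; see the paragraph after \cite[Corollary 3.7]{LSM25}. Example~\ref{counter2} shows that the printed form would not suffice.

\smallskip

The labels $0$ and $+$ indicate whether a notion is computed in $\UU_0$ or in $\UU_+$. Likewise, \emph{$\L_0$-elementary} refers to $\UU_0$ and \emph{$\L$-elementary} to $\UU_+$. Subsets of $\UU_+$ are understood to be small in $\UU_+$, and we write $\overline X=\acl_+(X)$. Call $C$ \emph{closed} if $C\leq_\L\UU_+$ and $\acl_0(C)\cap\UU_+=C$.

\begin{remark}\label{elem}
By Assumption~\ref{standing}(iii) and model completeness of $T_0$, an isomorphism between models of $T$ that are $\L_0$-substructures of $\UU_0$ is $\L_0$-elementary. Applying this to automorphisms of $\UU_+$, we see that $\L$-elementary maps are $\L_0$-elementary. Hence $\acl_0(X)\cap\UU_+\subseteq\overline X$, and every set $\overline X$ is closed.
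\end{remark}

Each clause of Definition~\ref{like} gives one lemma.

\begin{lemma}\label{lift}
Let $C\subseteq A$ and $C'\subseteq B$ be subsets of $\UU_+$, with $C$ and $C'$ closed. Let $f\colon A\to\UU_0$ be an $\L_0$-elementary map that restricts to an $\L$-isomorphism $C\to C'$, and suppose $f(A)\ind^0_{C'}B$. Then there is an $\L$-elementary map $g\colon A\to\UU_+$ with $g(A)\equiv^0_B f(A)$, and hence with $g|_C=f|_C$.

In particular, an $\L_0$-elementary $\L$-isomorphism between closed sets is $\L$-elementary.
\end{lemma}

\begin{proof}
Choose $K,N\preceq\UU_+$ with $A\subseteq K$ and $B\subseteq N$. Moving $f(A)$ over $B$, we may assume $f(A)\ind^0_{C'}N$. By symmetry and extension, $f$ extends to an $\L_0$-elementary bijection $f\colon K\to K'$ with $K'\ind^0_{C'}N$. Transport the $\L$-structure of $K$ to $K'$. Then $C'$ is a common $\L$-substructure of $K'$ and $N$, and it is relatively $\acl_0$-closed in both. By Definition~\ref{like}(i) there is $M\models T$, which we may take small, with $K',N\leq_\L M\leq_{\L_0}\UU_0$.

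Extend $M$ to a small model $M_+$ of $T_+$. By model completeness $K',N\preceq M_+$, so there is an elementary embedding $j\colon M_+\to\UU_+$ over $N$, and $g=j\circ f|_A$ is $\L$-elementary. By Remark~\ref{elem}, $j|_M$ is $\L_0$-elementary. It fixes $B$, so $g(A)\equiv^0_B f(A)$.

For the last assertion, take $A=C$ and $B=C'$.
\end{proof}

\begin{lemma}\label{unique}
Assume $(\ast)$. Let $C\subseteq A,B$ be closed sets with $A\ind^0_C B$. If $A',B'\subseteq\UU_+$ satisfy $A'\equiv^+A$, $B'\equiv^+B$ and $A'B'\equiv^0AB$, then $A'B'\equiv^+AB$.
\end{lemma}

\begin{proof}
Let $f\colon AB\to A'B'$ be the given map. The sets $A'$, $B'$, $f(C)$ are closed and $A'\ind^0_{f(C)}B'$, so Definition~\ref{like}(ii) applies to both triples, with $M=\UU_+$. Suppose that $f$ extends to an $\L_0$-elementary bijection $D\to D'$ between $\L_0$-substructures of $\UU_+$, with $D\subseteq\acl_0(AB)$. Then $D$ and $D'$ are $\L$-substructures of $\UU_+$. By uniqueness, the $\L$-structure of $D$ is the one pulled back from $D'$, so the bijection is an $\L$-isomorphism.

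This applies first to $D=\langle AB\rangle_{\L_0}$. By $(\ast)$, it then applies to $D=\acl_0(AB)\cap\UU_+$ and $D'=\acl_0(A'B')\cap\UU_+$. Thus $f$ extends to an $\L_0$-elementary $\L$-isomorphism between closed sets, which is $\L$-elementary by Lemma~\ref{lift}.
\end{proof}

\begin{corollary}\label{key}
Assume $(\ast)$. Let $C\subseteq A,B$ be closed sets with $A\ind^0_C B$, and let $B_i\equiv^+_C B$ for $i<\omega$. Suppose that $A'\subseteq\UU_0$ satisfies $A'\ind^0_C\bigcup_i B_i$ and $A'B_i\equiv^0_C AB$ for all $i$. Then some $A''\subseteq\UU_+$ satisfies $A''B_i\equiv^+_C AB$ for all $i$.
\end{corollary}

\begin{proof}
Lemma~\ref{lift} gives $A''\equiv^+_C A$ with the same $\L_0$-type as $A'$ over $\bigcup_i B_i$. Apply Lemma~\ref{unique} to each pair $A'',B_i$.
\end{proof}

\begin{lemma}\label{local}
Given $A,B\subseteq\UU_+$, there is $C\subseteq B$ with $|C|\leq|A|+|\L|+\kappa_0$ and $A\ind^+_C B$.
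\end{lemma}

\begin{proof}
By local character and base monotonicity of $\ind^0$, we can choose subsets $\emptyset=C_0\subseteq C_1\subseteq\cdots$ of $B$, each within the stated bound, with $\overline{AC_n}\ind^0_{\overline{C_{n+1}}}\overline B$. Let $C=\bigcup_n C_n$. Base monotonicity gives $\overline{AC_n}\ind^0_{\overline C}\overline B$ for all $n$, and finite character gives $\overline{AC}\ind^0_{\overline C}\overline B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $T_0$ is simple, and put $\kappa=|\L|+\kappa_0$.

\smallskip

\noindent\textbf{Claim.} Let $C\subseteq A,B$ be closed. Then $A\ind^0_C B$ if and only if $\tp_+(A/B)$ does not divide over $C$.

\smallskip

\noindent\emph{Proof of claim.} Suppose $A\ind^0_C B$, and let $(B_i)$ be a $C$-indiscernible sequence in $\tp_+(B/C)$. It is also $C$-indiscernible in $\UU_0$. The chain condition in $T_0$ provides $A'$ as in Corollary~\ref{key}, and the resulting $A''$ witnesses nondividing.

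Conversely, suppose that $\tp_+(A/B)$ does not divide over $C$. Full existence and Lemma~\ref{lift} give arbitrarily long sequences with $B_i\equiv^+_C B$ and $B_i\ind^0_C B_{<i}$. By Erd\H{o}s--Rado there is such a sequence $(B_i)_{i<\omega}$ that is $C$-indiscernible in $\UU_+$. Choose $A'$ with $A'B_i\equiv^+_C AB$ for all $i$. Then $A'B_i\equiv^0_C AB$ for all $i$, and Kim's lemma in $T_0$ gives $A\ind^0_C B$. This proves the claim.

\smallskip

(2) Given a finite tuple $a$ and a set $B$, Lemma~\ref{local} provides $C\subseteq B$ with $|C|\leq\kappa$ and $a\ind^+_C B$. By the claim, $\tp_+(\overline{aC}/\overline B)$ does not divide over $\overline C$. Hence $\tp_+(a/B)$ does not divide over $C$, and $T_+$ is simple. By the claim and Fact~\ref{simple}(i) for $T_+$, nonforking independence in $T_+$ is $\ind^+$.

\smallskip

(1) Suppose that $T_0$ is stable. By (2), it remains to count types. Let $\lambda=2^\kappa$ and let $N\preceq\UU_+$ have size at most $\lambda$. For each finite tuple $a$, choose $C\subseteq N$ with $|C|\leq\kappa$ and $a\ind^+_C N$, and list $A=\overline{aC}$ as a tuple of length at most $\kappa$ beginning with $a$. By Lemma~\ref{unique} with $B=B'=N$, the type $\tp_+(a/N)$ is determined by $\tp_+(A)$ and $\tp_0(A/N)$. There are at most $2^\kappa=\lambda$ possibilities for the former. As $T_0$ is stable, there are at most $\lambda^\kappa=\lambda$ for the latter. So $T_+$ is $\lambda$-stable.
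\end{proof}

The proof for NSOP$_1$ uses coheir sequences in place of arbitrary indiscernible sequences.

\begin{proof}[Proof of Theorem~\ref{thm-nsop}]
Since $T_0\subseteq T_+$, condition $(\ast)$ holds and $\UU_+\preceq_{\L_0}\UU_0$. Let $M\preceq\UU_+$, let $A,B\supseteq M$ be closed, and let $(B_i)$ be a coheir sequence in $\tp_+(B/M)$. It is also a coheir sequence over $M$ in $\UU_0$. We have
\begin{equation}\label{kimeq}
A\ind^K_M B\iff\text{some $A'\subseteq\UU_+$ satisfies $A'B_i\equiv^+_M AB$ for all $i$.}
\end{equation}
Indeed, right to left is Fact~\ref{kim}(ii) for $T_0$. Left to right follows from the same fact and Corollary~\ref{key}, because $\ind^K_M$ implies $\ind^0_M$.

We check the criterion of Fact~\ref{kim}(i). Let $q$ and $q'$ be global coheirs of $\tp_+(b/M)$, and list $B=\overline{Mb}$ beginning with $b$. The partial types $q\cup\tp_+(B/M)$ and $q'\cup\tp_+(B/M)$ are finitely satisfiable in $M$, so they extend to global coheirs. Take Morley sequences $(B_i)$ and $(B_i')$ of these. The subtuples $(b_i)$ and $(b_i')$ corresponding to $b$ form Morley sequences of $q$ and $q'$.

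Suppose that $\{\varphi(x,b_i):i<\omega\}$ is consistent. By Ramsey's theorem and compactness it has a solution $a$ such that $(B_i)$ is indiscernible over $Ma$, and hence over $A=\overline{Ma}$. Then \eqref{kimeq} gives $A\ind^K_M B_0$. Applying \eqref{kimeq} to $(B_i')$ shows that $\{\varphi(x,b_i'):i<\omega\}$ is consistent. So $T_+$ is NSOP$_1$. The description of Kim-independence follows from \eqref{kimeq} and Fact~\ref{kim}(ii),(iii) for $T_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rosy}]
Invariance, symmetry, normality, monotonicity, transitivity, finite character and strictness pass to $\ind^+$ directly from its definition and Remark~\ref{elem}. Full existence follows from Lemma~\ref{lift}, and local character is Lemma~\ref{local}. Only base monotonicity remains.

First, every closed set $C$ equals $\overline C$. Indeed, full existence and Lemma~\ref{lift} give an $\L$-elementary map $g$ over $C$ with $g(\overline C)\ind^0_C\overline C$. Since $g(\overline C)=\overline C$ as sets, strictness gives $\overline C\subseteq\acl_0(C)\cap\UU_+=C$.

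Now let $C\subseteq A$ and $C\subseteq D\subseteq B$ be closed, with $A\ind^0_C B$. It suffices to show that $\overline{AD}\ind^0_D B$. As $A\ind^0_C D$, the set $\acl_0(AD)\cap\UU_+$ is closed by Definition~\ref{like}(ii), so it equals $\overline{AD}$. Finally, $A\ind^0_D B$ implies $\acl_0(AD)\ind^0_D B$, as required.

A theory that eliminates imaginaries and has a strict independence relation is rosy \cite{Ad09}, which gives the last assertion.
\end{proof}

\begin{remark}
If $T_0\subseteq T_+$, the map $f$ in Lemma~\ref{unique} extends to $\acl_0(AB)$ in one step. Definition~\ref{like}(ii) is then needed only for $D=\acl_0(AB)$. So our proofs also cover the weaker definition allowed in \cite[Remark 3.2(3)]{LSM25}.
\end{remark}

\section{Examples}

\subsection{The original applications}

Condition $(\ast)$ holds in every application in \cite[\S4]{LSM25}. For separably closed fields of finite degree of imperfection, with $\lambda$-functions or with Hasse--Schmidt derivations, $T_+$ has quantifier elimination \cite{Del88,Zie03}. In the remaining cases $T_0\subseteq T_+$. These are $\mathcal D$-fields, separably differentially closed fields, DCCM, and theories with an automorphism. The correction therefore affects none of them.

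\subsection{Graphs coded by functions}

Let $\L_0$ have sorts $V,P,R$, two function symbols $P\to V$ and two function symbols $R\to V$. We call the two images of an element of $P$ or $R$ its \emph{coordinates}. A graph $G$ determines an $\L_0$-structure $\widehat G$: here $V$ is the vertex set, $P$ is the set of adjacent ordered pairs, $R=V^2\setminus P$, and the functions are the projections. Embeddings $\widehat G\to\widehat H$ correspond to embeddings of $G$ as an induced subgraph of $H$. So if the theory of $G$ has quantifier elimination, the theory of $\widehat G$ is model complete.

\begin{example}\label{counter}
We give a counterexample to both parts of \cite[Theorem 1.1]{LSM25}. Let $T_0$ say that $V$ is infinite and that the coordinate maps $P\to V^2$ and $R\to V^2$ are bijections. This theory is complete and stable, being interpretable in a pure set. It has quantifier elimination, since a variable of sort $P$ or $R$ can be replaced by its coordinates. Let $\ind^0$ be its nonforking independence.

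Put $\L=\L_0$, and let $T=T_+$ be the theory of $\widehat H$, where $H$ is the generic triangle-free graph. Then $T_0^\forall\subseteq T$. For $M\models T_+$, the set $\dcl_0(M)$ consists of $V^M$ and all elements with coordinates in $V^M$, so $\dcl_0(M)\models T_0$. However, $T_+$ interprets $H$, which has SOP$_3$ \cite{She96}. So $T_+$ is neither stable nor simple.

It remains to check that $T$ is derivation-like. Clause (ii) is trivial because $\L=\L_0$. For (i), attach to each $X\leq_{\L_0}\UU_0$ the graph $G_X$ on $V^X$ whose edges join the two coordinates of each element of $P^X$. If $X\models T^\forall$, then $G_X$ has no loops or triangles, and no element of $R^X$ has adjacent coordinates. Conversely, if these conditions hold, extending $G_X$ to a model of the theory of $H$ produces $M\models T$ with $X\leq_{\L_0}M\leq_{\L_0}\UU_0$.

Let $A,B,C$ be as in Definition~\ref{like}. Independence gives $V^A\cap V^B=V^C$. An element of $A$ or $B$ with both coordinates in $V^C$ lies in $\acl_0(C)$, and hence in $C$. So $G_A$ and $G_B$ both induce $G_C$ on $V^C$, and $G_{A\cup B}$ is their free amalgam. This graph is triangle-free and has $G_A$ and $G_B$ as induced subgraphs. Thus the substructure $A\cup B$ satisfies the conditions above, which proves (i).

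Condition $(\ast)$ fails here. An adjacent pair and a nonadjacent pair of distinct vertices are isomorphic substructures, but only the first has an element of $P$ in its relative algebraic closure.
\end{example}

\begin{example}\label{counter2}
In Assumption~\ref{standing}(iii), $T_0\subseteq T$ cannot be weakened to $T_0\subseteq T_+$. Let $(G,Q)$ be the Fra\"iss\'e limit of the finite graphs with a unary predicate $Q$ that contains no triangle. Then $G$ is the random graph, and $Q$ induces $H$. Let $T_0$ be the theory of $\widehat G$, let $T_+$ be the theory of $(\widehat G,Q)$, and let $T=T_+^\forall$. Then $T_0$ is simple and model complete, $T_+$ is the model companion of $T$, and $T_0\subseteq T_+$.

With $\ind^0$ taken to be nonforking independence, the free amalgamation argument above verifies Definition~\ref{like}(i) with $M=A\cup B$. Clause (ii) holds because $Q$ is a unary predicate on $V$ and $\acl_0(AB)$ has no vertices outside $A\cup B$. Yet $T_+$ has SOP$_3$, so it is neither simple nor NSOP$_1$.
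\end{example}

\end{document}
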